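\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oc}{\mathord{!}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}

\title{Tangent Categories of Coalgebras by Iterating the Dual Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cockett, Lemay, and Lucyshyn-Wright proved that the coalgebras of a differential category with finite biproducts form a tangent category whenever they have coreflexive equalizers. The longest part of their proof is a calculation with second derivatives, needed for the vertical lift and the canonical flip. Is that calculation necessary? It is not. The dual numbers over a coalgebra are again a coalgebra, so the first-order Taylor formula can be substituted into itself, and the lift, its universality, and the flip can be read off from the result. This gives a short, self-contained proof with the same hypotheses and the same tangent structure. It uses no distributive laws, tangent monads, or Cartesian differential categories.
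\end{abstract}

\section{Introduction}

Differential categories \cite{BCS06} axiomatize derivatives by means of a comonad $\oc$, while tangent categories \cite{Ros,CC} axiomatize tangent bundles. Cockett, Lemay, and Lucyshyn-Wright connected the two: if $\X$ is a differential category with finite biproducts, and its coEilenberg-Moore category $\X^\oc$ has coreflexive equalizers, then $\X^\oc$ is a tangent category \cite[Theorem 6.3]{CLL}. This paper gives a simpler proof of that result (Theorem \ref{thm:main}). Its two companions, on codifferential categories and on representability \cite[Theorems 5.4 and 6.4]{CLL}, take a few more lines each (Theorems \ref{thm:codiff} and \ref{thm:rep}).

The original proof works in the dual setting. It introduces tangent monads, shows that they lift tangent structure to algebras, and verifies seven identities for a distributive law $\lambda$. The identities for the lift and the flip require expanding $\lambda\T(\lambda)$ into five terms, with the help of the coderiving transformation, and following each term through both maps. Johnstone's adjoint lifting theorem \cite{Joh} and the dual tangent structure of Cockett and Cruttwell \cite[Proposition 5.17]{CC} then finish the argument. Ikonicoff, Lanfranchi, and Lemay \cite{ILL} later extended this method to coCartesian differential monads. There the second-order identities are axioms on the monad, and for a differential category they are supplied, through \cite{IL}, by the theorem that its coKleisli category is a Cartesian differential category \cite{BCS09}. The lifting step has since been treated 2-categorically by Lanfranchi \cite{Lan}, and Reid \cite{Reid} has treated the special case of $C^\infty$-rings using Weil algebras.

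We work instead with maps out of an arbitrary coalgebra $C$. A map $x\colon C\to X$ has a cofree extension $x^\sharp\colon C\to\oc X$, and this has a derivative $x^\sharp * v$ in any direction $v\colon C\to X$. The object $\D C=C\oplus C$ is a coalgebra, and maps out of it extend and multiply as dual numbers do:
\[
[x,v]^\sharp=[x^\sharp,\ x^\sharp * v],\qquad\qquad [x,v]\cdot[y,w]=[x\cdot y,\ v\cdot y+x\cdot w].
\]
The first formula holds over \emph{every} coalgebra, and so it holds over $\D C$, where the second formula evaluates it:
\[
[x,u,v,w]^\sharp=[x^\sharp,\ x^\sharp*u,\ x^\sharp*v,\ x^\sharp*w+(x^\sharp*u)*v].
\]
The term $(x^\sharp*u)*v$ vanishes when $u$ or $v$ does, which gives the lift and its universality. It is symmetric in $u$ and $v$, which gives the flip. The tangent functor is the right adjoint of $\D$, and its equational axioms become identities between tuples in a commutative monoid.

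The ingredients have earlier sources. In dual form, the coalgebra $\D C$, its multiplication, and its relation to derivations are due to Blute, Lucyshyn-Wright, and O'Neill \cite[Section 4]{BLO}. The multiplication is also recorded in \cite{CLL}, after the tangent structure has been built, but it plays no part in the proof there. Nesting dual numbers to obtain second derivatives goes back to Weil \cite{Weil} and is standard in synthetic differential geometry \cite{Kock}. Reading the tangent axioms as substitutions of nilpotent variables follows Leung \cite{Leung}, and handling (co)algebras through their extension operators is in the spirit of \cite{MW}. In Section \ref{sec:main}, the equalizer is the usual one from adjoint lifting \cite{Joh}, and the passage to conjugate transformations is the idea of \cite[Proposition 5.17]{CC}. Our contribution is the observation that the two first-order formulas already yield the second-order part of the theorem. We prove what we need from each of these sources, so that the main theorem rests only on the definitions and on elementary facts about adjunctions.

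\medskip
\noindent\textbf{Conventions:} As in \cite{CLL}, composition is diagrammatic, so $fg$ means $f$ followed by $g$. Monoidal categories are written as if strict, with unit $K$ and symmetry $\tau$. Functors are applied on the left, so $FGM=F(G(M))$. We usually omit the subscripts of natural transformations. Our reference for general category theory is \cite{Mac}.

\section{Tangent Categories}

We begin with the axioms to be verified, and with the one elementary example to which all of their equations will be reduced.

\begin{definition}
A \textbf{tangent category} \cite{CC} is a category with endofunctors $\T_n$ for $n\geq0$, where $\T_0=1$ and $\T:=\T_1$, and natural transformations
\[
\rho_1,\dots,\rho_n\colon \T_n\to\T,\quad p\colon\T\to1,\quad z\colon1\to\T,\quad \sigma\colon\T_2\to\T,\quad \ell\colon\T\to\T^2,\quad c\colon\T^2\to\T^2,
\]
which we call the \textbf{structure maps}, such that the following hold at every object $M$.
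\begin{description}
\item[{[T.1]}] For $n\geq1$, the $\rho_i$ make $\T_nM$ an $n$-th fibre power of $p$, and every $\T^m$ preserves this limit.
\item[{[T.2]}] $(p,\sigma,z)$ is an additive bundle, that is, a commutative monoid in the slice over $M$.
\item[{[T.3]}] The pairs $(\ell,z)\colon(p,\sigma,z)\to(\T p,\T\sigma,\T z)$ and $(c,1)\colon(\T p,\T\sigma,\T z)\to(p_\T,\sigma_\T,z_\T)$ are additive bundle morphisms, that is, they commute with projections, sums, and zeros.
\item[{[T.4]}] $cc=1$, \ $\ell c=\ell$, \ $\ell\,\T(\ell)=\ell\,\ell_\T$, \ $\T(c)\,c_\T\T(c)=c_\T\T(c)\,c_\T$, \ and \ $\ell_\T\T(c)\,c_\T=c\,\T(\ell)$.
\item[{[T.5]}] $\langle\rho_1z_\T,\rho_2\ell\rangle\T(\sigma)\colon\T_2M\to\T^2M$ is an equalizer of $\T(p)$ and $p_\T\,p\,z$.
\end{description}
It is \textbf{representable} if it has finite products and each $\T_n$ is right adjoint to $-\times I_n$ for some object $I_n$. In that case $I_1$ is called the \textbf{infinitesimal object}.
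\end{definition}

\begin{example}\label{ex:biprod}
Any category with finite biproducts, such as the category of commutative monoids, has a well-known tangent structure with $\T_nM=M^{\oplus(n+1)}$. Write generalized elements as tuples, and abbreviate $((x,u),(v,w))$ to $(x,u,v,w)$. The structure maps are
\begin{equation}\label{eq:formulas}
\begin{aligned}
\rho_i(x,v_1,\dots,v_n)&=(x,v_i), & p(x,v)&=x, & z(x)&=(x,0),\\
\sigma(x,u,v)&=(x,u+v), & \ell(x,w)&=(x,0,0,w), & c(x,u,v,w)&=(x,v,u,w).
\end{aligned}
\end{equation}
Axioms [T.1] and [T.2] are immediate. The bundle $p_\T$ adds the entries $(v,w)$ over a fixed $(x,u)$, while $\T p$ adds $(u,w)$ over a fixed $(x,v)$, and this gives [T.3]. For [T.4], write an element of $\T^kM$ as a polynomial in square-zero variables $t_1,\dots,t_k$, one for each $\T$ from left to right. Then $\ell$ replaces a variable by a product of two, and $c$ exchanges two variables. The two sides of each equation are the same substitution, namely, in order,
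\[
\text{the identity},\qquad t_1\mapsto t_1t_2,\qquad t_1\mapsto t_1t_2t_3,\qquad t_1\leftrightarrow t_3,\qquad (t_1,t_2)\mapsto(t_2t_3,t_1).
\]
Finally, the map in [T.5] is $(x,u,w)\mapsto(x,u,0,w)$, and the parallel maps agree on $(x,u,v,w)$ exactly when $v=0$.
\end{example}

\section{Coalgebra Modalities and their Coalgebras}

This section sets up two operations on maps out of a coalgebra: multiplication and extension. For a comonad $(\oc,\delta,\varepsilon)$ on $\X$, a \textbf{coalgebra} is an object $C$ with a map $\omega\colon C\to\oc C$ such that $\omega\varepsilon=1$ and $\omega\delta=\omega\,\oc(\omega)$. The coalgebras form the \textbf{coEilenberg-Moore category} $\X^\oc$. From now on a \emph{map} is an arrow of $\X$, and a \emph{morphism} is an arrow of $\X^\oc$.

\begin{definition}
A \textbf{coalgebra modality} \cite{BCS06} on a symmetric monoidal category is a comonad $(\oc,\delta,\varepsilon)$ with cocommutative comonoid structures $\Delta\colon\oc X\to\oc X\otimes\oc X$ and $\ee\colon\oc X\to K$ that are natural in $X$ and preserved by $\delta$.
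\end{definition}

Each coalgebra $(C,\omega)$ is then a cocommutative comonoid under $\Delta^C:=\omega\Delta(\varepsilon\otimes\varepsilon)$ and $\ee^C:=\omega\ee$ \cite{BLO}. Indeed,
\[
\Delta^C(\omega\otimes\omega)=\omega\,\oc(\omega)\Delta(\varepsilon\otimes\varepsilon)=\omega\delta\Delta(\varepsilon\otimes\varepsilon)=\omega\Delta,
\]
so $C$ inherits the comonoid laws from $\oc C$ along the split monomorphism $\omega$. For maps $x\colon C\to X$ and $y\colon C\to Y$, define the \textbf{product} and the \textbf{extension}
\[
x\cdot y:=\Delta^C(x\otimes y)\colon C\to X\otimes Y,\qquad\qquad x^\sharp:=\omega\,\oc(x)\colon C\to\oc X.
\]
The product is associative with unit $\ee^C$, and $(x\cdot y)\tau=y\cdot x$. Naturality and the equations for $\omega$ give, for any map $k$ out of $X$,
\begin{equation}\label{eq:sharp}
x^\sharp\oc(k)=(xk)^\sharp,\qquad x^\sharp\varepsilon=x,\qquad x^\sharp\delta=x^{\sharp\sharp},\qquad x^\sharp\Delta=x^\sharp\cdot x^\sharp,\qquad x^\sharp\ee=\ee^C.
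\end{equation}
A map $f$ from $C$ to a coalgebra $(M,\gamma)$ is a morphism precisely when $f\gamma=f^\sharp$. Precomposition with a morphism $h$ preserves both operations: $h(x\cdot y)=hx\cdot hy$ and $hx^\sharp=(hx)^\sharp$.

\section{Differential Categories}

Next we recall the rules of differentiation and restate them for maps out of a coalgebra.

\begin{definition}
A \textbf{differential category} \cite{BCS06,BCLS} is a symmetric monoidal category $\X$ whose hom-sets are commutative monoids, with composition and $\otimes$ preserving $+$ and $0$ in each variable, together with a coalgebra modality and a natural \textbf{deriving transformation} $\dd\colon\oc X\otimes X\to\oc X$ satisfying:
\begin{description}
\item[{[d.1]}] $\dd\ee=0$ \hfill (constant rule)
\item[{[d.2]}] $\dd\Delta=(\Delta\otimes1)(1\otimes\tau)(\dd\otimes1)+(\Delta\otimes1)(1\otimes\dd)$ \hfill (Leibniz rule)
\item[{[d.3]}] $\dd\varepsilon=\ee\otimes1$ \hfill (linear rule)
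\item[{[d.4]}] $\dd\delta=(\Delta\otimes1)(\delta\otimes\dd)\dd$ \hfill (chain rule)
\item[{[d.5]}] $(\dd\otimes1)\dd=(1\otimes\tau)(\dd\otimes1)\dd$ \hfill (interchange rule)
\end{description}
A \textbf{codifferential category} is the opposite of a differential category.
\end{definition}

For a coalgebra $C$ and maps $g\colon C\to\oc X$ and $v\colon C\to X$, put
\[
g*v:=(g\cdot v)\,\dd\colon C\to\oc X.
\]
Like the product, this operation preserves $+$ and $0$ in each variable and is preserved by precomposition with morphisms.

\begin{lemma}\label{lem:rules}
For a coalgebra $C$ and maps $x,u,v\colon C\to X$ and $k\colon X\to Y$,
\begin{align}
(x^\sharp*v)\,\oc(k)&=(xk)^\sharp*(vk),\label{eq:nat}\\
(x^\sharp*v)\,\Delta&=(x^\sharp*v)\cdot x^\sharp+x^\sharp\cdot(x^\sharp*v),\label{eq:leibniz}\\
(x^\sharp*v)\,\varepsilon&=v,\label{eq:linear}\\
(x^\sharp*v)\,\delta&=x^{\sharp\sharp}*(x^\sharp*v),\label{eq:chain}\\
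(x^\sharp*u)*v&=(x^\sharp*v)*u.\label{eq:symm}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:sharp} we have $(x^\sharp\cdot v)(\Delta\otimes1)=x^\sharp\cdot x^\sharp\cdot v$ and $(x^\sharp\cdot v)(\ee\otimes1)=v$. So the first four equations are the naturality of $\dd$, [d.2], [d.3], and [d.4], each precomposed with $x^\sharp\cdot v$. The last is [d.5] precomposed with $x^\sharp\cdot u\cdot v$.
\end{proof}

\begin{example}\label{ex:poly}
Let $\X$ be the opposite of the category of vector spaces over a field $K$, with the symmetric algebra modality \cite{BCS06}. A coalgebra $C$ is a commutative algebra, and a map $x\colon C\to K^m$ of $\X$ is an $m$-tuple of elements of $C$. On a polynomial $P$, the maps $x^\sharp$, $x^\sharp*v$, and $(x^\sharp*u)*v$ take the values $P(x)$, $\sum_j\partial_jP(x)v_j$, and $\sum_{i,j}\partial_i\partial_jP(x)u_iv_j$.
\end{example}

\section{Dual Numbers and Codifferential Categories}\label{sec:dual}

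For the rest of the paper, $\X$ is a differential category with finite biproducts. Here we construct the dual numbers over a coalgebra and then apply the construction twice.

For a coalgebra $C$, let $\D_nC:=C^{\oplus(n+1)}$, with injections $\iota_0,\dots,\iota_n$, and put $\D:=\D_1$. A map out of $\D_nC$ is a tuple $[x,v_1,\dots,v_n]$ of maps out of $C$, which we shorten to $[x;v_i]$.

\begin{proposition}\label{prop:dual}
The map $\omega_n:=[\iota_0^\sharp;\ \iota_0^\sharp*\iota_i]\colon\D_nC\to\oc\D_nC$ makes $\D_nC$ a coalgebra, whose extension and product are
\begin{align}
[x;v_i]^\sharp&=[x^\sharp;\ x^\sharp*v_i],\label{eq:taylor}\\
[x;v_i]\cdot[y;w_i]&=[x\cdot y;\ v_i\cdot y+x\cdot w_i].\label{eq:product}
\end{align}
Setting $\D_nh:=h^{\oplus(n+1)}$ makes $\D_n$ an endofunctor of $\X^\oc$, with $\D_0=1$.
\end{proposition}

\begin{proof}
For $f=[x;v_i]$, write $f^\sharp:=\omega_n\oc(f)$. Then \eqref{eq:taylor} holds by \eqref{eq:sharp} and \eqref{eq:nat}. With \eqref{eq:linear} and \eqref{eq:chain} it gives
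\[
f^\sharp\varepsilon=[x;v_i]=f,\qquad\qquad f^\sharp\delta=[x^{\sharp\sharp};\ x^{\sharp\sharp}*(x^\sharp*v_i)]=f^{\sharp\sharp}.
\]
For $f=1$ these are the coalgebra laws. By \eqref{eq:leibniz} and \eqref{eq:linear}, the comultiplication $\omega_n\Delta(\varepsilon\otimes\varepsilon)$ equals $[\iota_0\cdot\iota_0;\ \iota_i\cdot\iota_0+\iota_0\cdot\iota_i]$, which gives \eqref{eq:product}. Finally, if $h$ is a morphism then so is $\D_nh$, since $(\D_nh)\,\omega_n=[(h\iota_0)^\sharp;\ (h\iota_0)^\sharp*(h\iota_i)]=(\D_nh)^\sharp$.
\end{proof}

We write a map $[[x,u],[v,w]]$ out of $\D^2C=\D C\oplus\D C$ as $[x,u,v,w]$. The next proposition replaces the second-order calculations of \cite{CLL}.

\begin{proposition}\label{prop:key}
Let $C$ and $(M,\gamma)$ be coalgebras.
\begin{enumerate}
\item[\textup{(A)}] A map $[x;v_i]\colon\D_nC\to M$ is a morphism if and only if $x\gamma=x^\sharp$ and $v_i\gamma=x^\sharp*v_i$ for all $i$.
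\item[\textup{(B)}] A map $[x,u,v,w]\colon\D^2C\to M$ is a morphism if and only if $[x,u]$ and $[x,v]$ are morphisms and $w\gamma=x^\sharp*w+(x^\sharp*u)*v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts spell out the equation $f\gamma=f^\sharp$. For (A), use \eqref{eq:taylor}. For (B), use \eqref{eq:taylor} over the coalgebra $\D C$, then \eqref{eq:taylor} over $C$, and then \eqref{eq:product}:
\begin{align*}
[[x,u],[v,w]]^\sharp&=\big[\,[x,u]^\sharp,\ \ [x,u]^\sharp*[v,w]\,\big]\\
&=\big[\,[x^\sharp,\,x^\sharp*u],\ \ ([x^\sharp,\,x^\sharp*u]\cdot[v,w])\,\dd\,\big]\\
&=\big[\,[x^\sharp,\,x^\sharp*u],\ \ [x^\sharp*v,\ (x^\sharp*u)*v+x^\sharp*w]\,\big].\qedhere
\end{align*}
\end{proof}

Example \ref{ex:biprod}, applied to $\X^{op}$, provides maps, natural in $C$,
\begin{gather*}
\bar\rho_i\colon\D C\to\D_nC,\qquad \bar p\colon C\to\D C,\qquad \bar z\colon\D C\to C,\\
\bar\sigma\colon\D C\to\D_2C,\qquad \bar\ell\colon\D^2C\to\D C,\qquad \bar c\colon\D^2C\to\D^2C.
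\end{gather*}
Precomposition with them acts on tuples by the formulas \eqref{eq:formulas}. For instance, $\bar\ell\,[x,w]=[x,0,0,w]$.

\begin{corollary}\label{cor:maps}
The maps $\bar\rho_i,\bar p,\bar z,\bar\sigma,\bar\ell,\bar c$ are morphisms.
\end{corollary}

\begin{proof}
It suffices to see that each formula in \eqref{eq:formulas} takes morphisms to morphisms, as we may then apply it to an identity. For $\rho_i,p,z,\sigma$ this follows from (A), since $x^\sharp*(-)$ preserves $+$ and $0$. For $\ell$ it follows from (A) and (B) with $u=v=0$. For $c$ it follows from (B) and \eqref{eq:symm}.
\end{proof}

This already settles the codifferential case, where no equalizers need to be assumed.

\begin{theorem}\label{thm:codiff}
The Eilenberg-Moore category $(\X^\oc)^{op}$ of the codifferential category $\X^{op}$ is a tangent category, with the functors $\D_n$ and the structure maps of Corollary \ref{cor:maps}.
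\end{theorem}

\begin{proof}
The forgetful functor to $\X^{op}$ carries these data to those of Example \ref{ex:biprod}. Being monadic, it is faithful and reflects limits, so it reflects each of [T.1]--[T.5].
\end{proof}

\begin{example}
In Example \ref{ex:poly}, $\D C$ is the algebra $C[t]/(t^2)$, and \eqref{eq:taylor} is the Taylor formula $P(x+tv)=P(x)+t\sum_j\partial_jP(x)v_j$. Condition (A) says that $x$ is an algebra homomorphism from $M$ to $C$ and that each $v_i$ is a derivation along $x$.
\end{example}

\section{Tangent Structure and Differential Categories}\label{sec:main}

We now turn to $\X^\oc$ itself. The tangent bundle of a coalgebra will be the object of solutions of the equations (A), and this is the only use of equalizers. Recall that a parallel pair is \textbf{coreflexive} if its two arrows have a common retraction.

\begin{proposition}\label{prop:adjoint}
If $\X^\oc$ has equalizers of coreflexive pairs, then each $\D_n\colon\X^\oc\to\X^\oc$ has a right adjoint $\T_n$.
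\end{proposition}

\begin{proof}
Fix a coalgebra $(M,\gamma)$. The set $\X^\oc(\D_nC,M)$ is the equalizer of the functions
\[
\X(\D_nC,M)\rightrightarrows\X(\D_nC,\oc M),\qquad f\mapsto f\gamma,\quad f\mapsto f^\sharp,
\]
which have the common retraction $g\mapsto g\varepsilon$. All three functions are natural in the coalgebra $C$, and so are the bijections $\X(\D_nC,X)\cong\X(C,X^{\oplus(n+1)})\cong\X^\oc(C,\oc(X^{\oplus(n+1)}))$. By the Yoneda lemma, the two functions come from a coreflexive pair $\oc(M^{\oplus(n+1)})\rightrightarrows\oc((\oc M)^{\oplus(n+1)})$ in $\X^\oc$. Its equalizer $\T_nM$ represents $\X^\oc(\D_n(-),M)$.
\end{proof}

We take $\T_0=1$. Given adjunctions $\bar F\dashv F$ and $\bar G\dashv G$, each natural transformation $\bar\alpha\colon\bar G\to\bar F$ has a \textbf{conjugate} $\alpha\colon F\to G$, characterized by the property that postcomposition with $\alpha$ transposes to precomposition with $\bar\alpha$ \cite[IV.7 and IV.8]{Mac}. Let $\rho_i,p,z,\sigma,\ell,c$ be the conjugates of the transformations in Corollary \ref{cor:maps}. We can now prove the main theorem.

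\begin{theorem}\label{thm:main}
Let $\X$ be a differential category with finite biproducts such that $\X^\oc$ has coreflexive equalizers. Then the functors $\T_n$ and the transformations $\rho_i,p,z,\sigma,\ell,c$ make $\X^\oc$ a tangent category.
\end{theorem}

\begin{proof}
Call a composite $F=\T_{n_1}\cdots\T_{n_k}$ a \emph{word}. Its left adjoint is $\bar F=\D_{n_k}\cdots\D_{n_1}$. For coalgebras $C$ and $M$, let $H$ be the commutative monoid $\X(C,M)$. A morphism $C\to FM$ is determined by its transpose $f\colon\bar FC\to M$, and hence by its \emph{coordinates}
\[
\iota_{i_1}\cdots\iota_{i_k}f\in H\qquad(0\leq i_j\leq n_j).
\]
This array is an element of $FH$, where $F$ is now read in the tangent category of commutative monoids of Example \ref{ex:biprod}. So we have injections $\X^\oc(C,FM)\to FH$. Because $\bar F$ reverses the order of the letters, a morphism into $\T^2M$ with coordinates $(x,u,v,w)$ has transpose $[x,v,u,w]$. This exchange of the middle entries changes neither the formulas for $\ell$ and $c$ nor, by \eqref{eq:symm}, condition (B).

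Let $\alpha$ be a structure map and let $E,E'$ be words. Then $E\alpha E'$ is the conjugate of $\bar E'\bar\alpha\bar E$. Now $\bar\alpha$ is given by the same formula \eqref{eq:formulas} at every coalgebra, and each $\D_n$ acts on morphisms summand by summand. Hence postcomposition with $E\alpha E'$ applies that formula to the indices belonging to $\alpha$, with the indices of $E$ and $E'$ held fixed. That is, \emph{$E\alpha E'$ acts on coordinates exactly as it does for commutative monoids.}

\emph{Axiom} [T.1]. By (A), a tuple $(x,v_1,\dots,v_n)$ gives a morphism into $\T_nM$ if and only if each $(x,v_i)$ gives a morphism into $\T M$. So $\T_nM$ is the required fibre power. The functor $\T^m$ preserves it because it is a right adjoint.

\emph{Axioms} [T.2]--[T.4]. These are equations between morphisms built from the $E\alpha E'$ by composition and by pairing into the fibre powers of [T.1]. The coordinates of a pairing are determined by those of its projections, so pairings too are computed as for commutative monoids. By Example \ref{ex:biprod}, the two sides of each equation therefore act in the same way on the coordinates of any morphism into their domain. Taking that morphism to be the identity shows that they are equal.

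\emph{Axiom} [T.5]. As in Example \ref{ex:biprod}, the proposed equalizer acts by $(x,u,w)\mapsto(x,u,0,w)$, and a morphism with coordinates $(x,u,v,w)$ equalizes the parallel pair exactly when $v=0$. By (A) and (B), the tuple $(x,u,0,w)$ gives a morphism into $\T^2M$ if and only if $(x,u,w)$ gives a morphism into $\T_2M$. This is the required universal property.
\end{proof}

It remains to consider representability. One calls $\X$ a \textbf{differential storage category} \cite{BCS06} if the Seely maps $\ee\colon\oc0\to K$ and $\Delta(\oc(\pi_0)\otimes\oc(\pi_1))\colon\oc(X\oplus Y)\to\oc X\otimes\oc Y$ are invertible. For this last result we use, as does \cite{CLL}, a standard fact from the semantics of linear logic that does not involve $\dd$ \cite{Bie,Mel,BCLS}. If the Seely maps are invertible, then $\X^\oc$ has finite products: the terminal coalgebra is carried by $K$, with $\ee^C$ as the unique morphism $C\to K$, and $C\times C'$ is carried by $C\otimes C'$, with $f\cdot g$ as the pairing of morphisms $f$ and $g$.

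\begin{theorem}\label{thm:rep}
If, in Theorem \ref{thm:main}, $\X$ is a differential storage category, then the tangent category $\X^\oc$ is representable, with infinitesimal object $\D K$.
\end{theorem}

\begin{proof}
The map $[1;0]\colon\D_nC\to C$ is a morphism by (A). Pairing it with $\D_n(\ee^C)$ gives a morphism $\D_nC\to C\times\D_nK$, natural in $C$. By \eqref{eq:product}, its underlying map is
\[
[1;0]\cdot[\ee^C\iota_0;\ \ee^C\iota_i]=[1\otimes\iota_0;\ 1\otimes\iota_i]\colon C^{\oplus(n+1)}\to C\otimes K^{\oplus(n+1)}.
\]
This is invertible, because $C\otimes-$ preserves $+$ and $0$ and hence biproducts. A morphism that is invertible in $\X$ is invertible in $\X^\oc$. So $\D_n\cong-\times\D_nK$, and $\T_n$ is right adjoint to this functor.
\end{proof}

\begin{remark}
These are the tangent structures of \cite{CLL}. Unwinding the notation gives
\[
\omega_1=\big[\,\omega\,\oc(\iota_0),\ \ \Delta^C(\omega\otimes1)(\oc(\iota_0)\otimes\iota_1)\,\dd\,\big].
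\]
This is dual to the algebra structure $\nu^\flat$ of \cite[Section 5]{CLL}, and for $C=K$ it is the structure of the infinitesimal object in \cite[Section 6]{CLL}. In both papers the structure maps on $(\X^\oc)^{op}$ are those of Example \ref{ex:biprod}, and the structure on $\X^\oc$ consists of the adjoint functors, which are unique up to isomorphism, and the conjugate transformations.
\end{remark}

\begin{example}
For a cofree coalgebra we have $\X^\oc(\D C,\oc X)\cong\X(\D C,X)\cong\X^\oc(C,\oc(X\oplus X))$, and so $\T(\oc X)\cong\oc(X\oplus X)$. In Example \ref{ex:poly}, where $\X^\oc$ is the category of affine schemes over $K$, this says that the tangent bundle of affine $m$-space is affine $2m$-space.
\end{example}

\section{Conclusion}

The proof assigns a definite task to each hypothesis. The linear and chain rules are the two coalgebra laws for $\D C$. The Leibniz rule says that $\D C$ multiplies as the dual numbers do, which allows the construction to be iterated explicitly and yields the vertical lift. The interchange rule yields the canonical flip, and the constant rule is never invoked. Coreflexive equalizers serve only to produce right adjoints of the functors $\D_n$, so Theorems \ref{thm:main} and \ref{thm:rep} hold whenever those adjoints exist.

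\end{document}
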